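\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Hc}{\mathcal{H}}

\begin{document}
\title{Asymptotically optimal packings of Hamming spaces by rooks with restricted directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
An $\ell$-rook is a $q$-ary word of length $n$ together with $\ell$ coordinates along which it may move. Let $P_q(n,\ell,s)$ be the largest size of an $s$-packing of $\ell$-rooks. For $s=1$ this means that no rook attacks another, and for $s=2$ that no word is attacked twice. Sawhney and Stoner proved Singleton-type bounds in these two cases and conjectured that they are asymptotically sharp for all $n$ and $\ell$. We prove both conjectures, extend them to every $s$, and find the exact order of the error:
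\begin{equation*}
P_q(n,\ell,s)=\frac{\binom ns}{\binom \ell s}\,q^{n-s}-\Theta(q^{n-s-1}),\qquad 1\le s\le\ell<n,\quad q\to\infty.
\end{equation*}
The alphabet size $q$ is an arbitrary integer. The packings are obtained by concatenating an exact starting configuration, built by linear algebra, with cosets of Vandermonde codes. We also bound the smallest number $K_q(n,\ell)$ of $\ell$-rooks that cover the space. For every prime power $Q$ with $\ell\le Q+1\le n$,
\begin{equation*}
1+\frac{(\ell-1)^2}{n^2(n-1)}\le\frac{\ell\,K_q(n,\ell)}{q^{n-1}}\le1+\frac1Q+O(q^{-1}).
\end{equation*}

\section{Introduction, notations, and background}\label{sec1}
\subsection{Rooks, packings, coverings}\label{sec11}
Let $[n]=\{1,\ldots,n\}$ and let $\#S$ be the size of a set $S$. We write $\F_Q$ for the field of order $Q$ and $\Z_N$ for the ring of integers modulo $N$. Let $\Sigma$ be an alphabet of $q$ symbols. For words $x,y\in\Sigma^n$ we put
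\begin{equation*}
\Delta(x,y)\triangleq\{i\in[n]\,:\,x_i\ne y_i\},
\end{equation*}
so that $\#\Delta(x,y)$ is the Hamming distance. In all asymptotic statements $q\to\infty$, and the implied constants may depend on the remaining parameters.

\begin{definition}\label{def:rook}
An \emph{$\ell$-rook} is a pair $(x,L)$, where $x\in\Sigma^n$ is its \emph{position} and the $\ell$-subset $L\subseteq[n]$ is its set of \emph{directions}. Its ball of radius $t$ is
\begin{equation*}
B_t(x,L)\triangleq\{y\in\Sigma^n\,:\,\Delta(x,y)\subseteq L,\ \#\Delta(x,y)\le t\}.
\end{equation*}
The rook \emph{attacks}, or \emph{covers}, the words of $B_1(x,L)$.
\end{definition}

\begin{definition}\label{def:pack}
\textbf{(i)} Let $1\le s\le\ell$. A set of $\ell$-rooks is an \emph{$s$-packing} if every ordered pair of distinct members $(x,L)$, $(x',L')$ satisfies
\begin{equation}\label{eq:pack}
B_{\lfloor s/2\rfloor}(x,L)\cap B_{\lceil s/2\rceil}(x',L')=\emptyset.
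\end{equation}
The largest size of an $s$-packing in $\Sigma^n$ is denoted by $P_q(n,\ell,s)$.

\textbf{(ii)} A set of $\ell$-rooks with distinct positions is a \emph{covering} if every word of $\Sigma^n$ is attacked. The smallest size of a covering is denoted by $K_q(n,\ell)$.
\end{definition}

Thus, in a $1$-packing no rook attacks another, and in a $2$-packing no word is attacked by two rooks. In a $2t$-packing the balls of radius $t$ are pairwise disjoint. Coverings, $1$-packings, and $2$-packings by $\ell$-rooks were introduced by Sawhney and Stoner \cite{SS}.

\subsection{Connection with error-correcting and covering codes}\label{sec12}
If $\ell=n$, an $s$-packing is a code of minimum distance at least $s+1$, and $P_q(n,n,s)\le q^{n-s}$ is the Singleton bound \cite{Singleton}. A covering is then a code of covering radius at most $1$. The chessboard language for these codes was used by Golomb and Posner \cite{GP}. Rodemich \cite{Rodemich} proved that $K_q(n,n)\ge q^{n-1}/(n-1)$, so the sphere-covering bound is not asymptotically attained when the length is fixed and the alphabet grows. Covering codes in general are treated in \cite{CHLL}.

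If $\ell<n$, each codeword chooses the coordinates in which it has to be protected. This choice allows more codewords than the Singleton bound does, and the question is how many more.

\subsection{Faces and rook designs}\label{sec13}
For $I\subseteq[n]$, an \emph{$I$-face} is the set of all words with prescribed symbols outside $I$. We call it an \emph{$s$-face} if $\#I=s$, and a \emph{line} if $\#I=1$. The space $\Sigma^n$ has $\binom ns q^{n-s}$ $s$-faces. A rook $(x,L)$ \emph{owns} the $I$-face through $x$ if $I\subseteq L$.

\begin{definition}\label{def:design}
An \emph{$(n,\ell,s)$ rook design} over $\Sigma$ is a set of $\ell$-rooks such that every $s$-face is owned by exactly one of them. Several rooks may have the same position.
\end{definition}

Every rook owns $\binom\ell s$ $s$-faces. Hence a design has $\lambda q^{n-s}$ rooks, where
\begin{equation}\label{eq:lambda}
\lambda=\lambda(n,\ell,s)\triangleq\binom ns\Big/\binom\ell s.
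\end{equation}
A design need not be a packing, because it does not prevent a rook from standing in a face owned by another rook. In fact, if $\ell<n$, no design is an $s$-packing, see Theorem~\ref{th:upper}.

\subsection{The short content of this paper}\label{sec14}
We first construct a rook design over one alphabet whose size depends only on $n,\ell,s$. We then replace each of its rooks by a large block of rooks which share the same directions. A block meets very few of the faces that its directions do not span. For this reason, deleting a fraction $O(1/q)$ of the rooks turns the enlarged design into a packing.

Section~\ref{sec2} compares the new results with the known ones. The starting designs are built in Section~\ref{sec3}, and the concatenating construction is given in Section~\ref{sec4}. Packings are treated in Section~\ref{sec5} and coverings in Section~\ref{sec6}.

\section{The main results}\label{sec2}
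In our notation, the Singleton-type bounds of \cite{SS} are
\begin{equation}\label{eq:known}
P_q(n,\ell,1)\le\frac n\ell\,q^{n-1},\qquad P_q(n,\ell,2)\le\frac{n(n-1)}{\ell(\ell-1)}\,q^{n-2}.
\end{equation}
Sawhney and Stoner showed that these bounds are asymptotically sharp for several families of parameters, and conjectured that this is so in general. They also showed that the sphere-covering bound for $\ell$-rooks, which is asymptotic to $q^{n-1}/\ell$, is not asymptotically sharp except in trivial cases.

The next theorem follows from Theorems~\ref{th:upper} and \ref{th:lower}.

\begin{theorem}\label{th:mainP}
Let $1\le s\le\ell\le n$ and $s<n$. Let $\lambda$ be as in \eqref{eq:lambda} and put
\begin{equation}\label{eq:theta}
\theta\triangleq\frac{n-\ell}{\ell-s+1}.
\end{equation}
There is a constant $C=C(n,\ell,s)$ such that for every integer $q\ge2$,
\begin{equation}\label{eq:mainP}
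\lambda q^{n-s}-Cq^{n-s-1}\le P_q(n,\ell,s)\le\frac{\lambda q^{n-s}}{1+\theta/q}.
\end{equation}
In particular, $P_q(n,\ell,s)=\lambda q^{n-s}-\Theta(q^{n-s-1})$ whenever $\ell<n$.
\end{theorem}

\begin{corollary}\label{cor:SS}
Both conjectures of Sawhney and Stoner hold:
\begin{align*}
&\lim_{q\to\infty}\frac{P_q(n,\ell,1)}{q^{n-1}}=\frac n\ell,&&1\le\ell\le n;\\
&\lim_{q\to\infty}\frac{P_q(n,\ell,2)}{q^{n-2}}=\frac{n(n-1)}{\ell(\ell-1)},&&2\le\ell\le n.
\end{align*}
\end{corollary}

The case $s=\ell=n$, which Theorem~\ref{th:mainP} omits, is trivial, since then $P_q=1$.

The next theorem follows from Theorems~\ref{th:covlow} and \ref{th:covup}.

\begin{theorem}\label{th:mainK}
Let $Q$ be a prime power with $1\le\ell\le Q+1\le n$. Then
\begin{equation}\label{eq:mainK}
1+\frac{(\ell-1)^2}{n^2(n-1)}\le\frac{\ell\,K_q(n,\ell)}{q^{n-1}}\le1+\frac1Q+O(q^{-1}).
\end{equation}
\end{theorem}

For $n\ge3$ there is a power of two $Q$ with $n/2\le Q\le n-1$. So, for $\ell\le n/2$, the right side of \eqref{eq:mainK} can be replaced by $1+2/n+O(q^{-1})$. Consequently, for every fixed $\ell$, the sphere-covering bound is approached when first $q$ and then $n$ tends to infinity. If $cn\le\ell\le n/2$ with a fixed $c>0$, the relative excess over this bound has exact order $1/n$ for large $n$.

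\section{Starting rook designs}\label{sec3}
We give each $s$-subset $I$ its own linear check, constant on every $I$-face. The value of this check decides which set of directions $L\supseteq I$ serves the face. A suitable subspace then selects exactly one rook in the face. Removing multiplicities by linear algebra over a large field is a classical device in design theory, see Wilson \cite{Wilson} and Blanchard \cite{Blanchard}. Rook designs are partite hypergraph decompositions, a subject for which Keevash \cite{Keevash} has developed a general existence theory. We do not use that theory.

\begin{lemma}\label{lem:compl}
Let $Y_1,\ldots,Y_h$ be subspaces of the same dimension in a finite-dimensional space $Z$ over a finite field $\F$, where $h\le\#\F$. Then there is a subspace $U$ such that $Z=U\oplus Y_j$ for all $j$.
\end{lemma}

\begin{proof}
We use induction on the common codimension. If it is zero, take $U=0$. Otherwise, the union of the $Y_j$ has at most $1+h(\#Z/\#\F-1)<\#Z$ elements. Choose $z$ outside this union, and let $U'$ be a common complement of the spaces $Y_j+\langle z\rangle$. Then $U=U'+\langle z\rangle$ is as required.
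\end{proof}

Let $1\le s\le\ell\le n$ and $s<n$. Let $\Ic$ be the family of all $s$-subsets of $[n]$, and let $E=\binom ns$. For a finite commutative ring $A$ we use the alphabet $\Gamma=A^{\Ic}$. A word $u\in\Gamma^n$ is thus an array $(u_{j,I})$ with $j\in[n]$, $I\in\Ic$. For $I\in\Ic$ put
\begin{equation}\label{eq:phi}
\varphi_I(u)\triangleq\sum_{j\notin I}u_{j,I}\in A,\qquad V_I\triangleq\{u\in\Gamma^n\,:\,u_j=0\text{ for all }j\notin I\}.
\end{equation}
The $I$-faces are the cosets of $V_I$, and $V_I\subseteq\ker\varphi_I$. The checks $\varphi_I$ involve disjoint sets of entries of $u$, and these sets are nonempty because $s<n$. Therefore
\begin{equation}\label{eq:onto}
\text{the map }u\mapsto(\varphi_I(u))_{I\in\Ic}\text{ is onto }A^{\Ic}.
\end{equation}

\begin{lemma}\label{lem:UL}
Let $A$ be a direct product of finite fields, each of order at least $\binom\ell s$. For every $\ell$-subset $L\subseteq[n]$ there is an additive subgroup $U_L\subseteq\Gamma^n$ such that
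\begin{equation}\label{eq:UL}
\ker\varphi_I=U_L\oplus V_I\qquad\text{for all }I\in\Ic\text{ with }I\subseteq L.
\end{equation}
\end{lemma}

\begin{proof}
All the objects split along the factors of $A$, so we may assume that $A$ is a field. Let $Z_L$ be the intersection of the spaces $\ker\varphi_J$ over all $J\in\Ic$ with $J\subseteq L$. We claim that
\begin{equation}\label{eq:ZL}
Z_L+V_I=\ker\varphi_I\qquad\text{for }I\in\Ic,\ I\subseteq L.
\end{equation}
Both summands lie in $\ker\varphi_I$. Conversely, let $u\in\ker\varphi_I$. For each $s$-subset $J\subseteq L$ other than $I$, choose $j\in I\setminus J$. The entry $u_{j,J}$ occurs in $\varphi_J$ and in no other check. Change this entry so that $\varphi_J$ becomes zero. All these changes are made in coordinates of $I$, and the resulting word lies in $Z_L$. This proves \eqref{eq:ZL}.

By \eqref{eq:ZL},
\begin{equation*}
\dim(Z_L\cap V_I)=\dim Z_L+sE-(nE-1),
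\end{equation*}
which does not depend on $I$. By Lemma~\ref{lem:compl}, the $\binom\ell s$ subspaces $Z_L\cap V_I$ have a common complement $U_L$ in $Z_L$. Then $U_L\cap V_I=0$ and $U_L+V_I=Z_L+V_I=\ker\varphi_I$.
\end{proof}

\begin{theorem}\label{th:seed}
For all $1\le s\le\ell\le n$ with $s<n$, there is an $(n,\ell,s)$ rook design over some finite alphabet.
\end{theorem}

\begin{proof}
Every $I\in\Ic$ lies in $D\triangleq\binom{n-s}{\ell-s}$ subsets $L$ of size $\ell$. Choose $A$ as in Lemma~\ref{lem:UL} so that $D$ divides $\#A$. If $D>1$, it suffices to take one large field of each characteristic dividing $D$. If $D=1$, any large field will do. Put $c=\#A/D$.

For each $I\in\Ic$, list the elements of $A$, without repetition, as
\begin{equation*}
\alpha(I,L,k),\qquad I\subseteq L\subseteq[n],\ \#L=\ell,\ 1\le k\le c.
\end{equation*}
By \eqref{eq:onto}, for each pair $(L,k)$ there is a word $w_{L,k}$ such that $\varphi_I(w_{L,k})=\alpha(I,L,k)$ for all $I\in\Ic$ with $I\subseteq L$. Define
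\begin{equation*}
\Dc_0\triangleq\{(u,L)\,:\,\#L=\ell,\ u\in w_{L,k}+U_L\text{ for some }k\in\{1,\ldots,c\}\}.
\end{equation*}

Let $\Phi$ be an $I$-face with $I\in\Ic$. The check $\varphi_I$ is constant on $\Phi$, and its value equals $\alpha(I,L,k)$ for exactly one pair $(L,k)$. If $I\subseteq L'$, then $\varphi_I$ equals $\alpha(I,L',k')$ on the whole coset $w_{L',k'}+U_{L'}$. Hence an owner of $\Phi$ must have directions $L$ and position in $w_{L,k}+U_L$. This coset and $\Phi$ lie in the same coset of $\ker\varphi_I$. By \eqref{eq:UL}, they have exactly one common word. So $\Phi$ has exactly one owner in $\Dc_0$.
\end{proof}

\begin{example}
Smaller alphabets can be sufficient. A binary $(3,2,1)$ rook design is
\begin{align*}
&(100,\{1,2\}),\quad(110,\{1,3\}),\quad(010,\{2,3\}),\\
&(011,\{1,2\}),\quad(001,\{1,3\}),\quad(101,\{2,3\}).
\end{align*}
Each of the $12$ edges of the cube is owned once.
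\end{example}

\section{The concatenating construction}\label{sec4}
Enlarging the alphabet by taking a product with an MDS code goes back, for rook coverings, to Blokhuis and Lam \cite{BL}. Lifting a starting code with the help of Vandermonde columns indexed by distinct indicators is the principle of Davydov's $q^m$-concatenating constructions \cite{Dav}, see also \cite{DMP}. In the version below, the Vandermonde checks of a block are supported only on the directions of its starting rook, and each block uses its own coset.

\medskip\noindent\textbf{Construction RC.}
Let $1\le s\le\ell\le n$ and $s<n$. Let the \emph{starting design} $\Dc_0$ be an $(n,\ell,s)$ rook design over an alphabet $\Gamma$ of size $m$. Its size is $M_0=\lambda m^{n-s}$. Let $N>1$ be an integer coprime to $n!$. To coordinate $i$ we attach the indicator $i\in\Z_N$ and the column
\begin{equation*}
\boldsymbol{h}_i\triangleq(1,i,i^2,\ldots,i^{s-1})^{tr}\in\Z_N^s.
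\end{equation*}
Any $s$ of these columns form a basis of $\Z_N^s$, since their determinant is a product of differences $i'-i$, and these are units of $\Z_N$. For $L\subseteq[n]$ and $y\in\Z_N^n$ put
\begin{equation*}
\sigma_L(y)\triangleq\sum_{i\in L}y_i\boldsymbol{h}_i.
\end{equation*}
For each $\rho=(u,L)\in\Dc_0$ choose a syndrome $a_\rho\in\Z_N^s$, and form the \emph{block}
\begin{equation}\label{eq:block}
\Dc_\rho\triangleq\{((u,y),L)\,:\,y\in\Z_N^n,\ \sigma_L(y)=a_\rho\}.
\end{equation}
Here $(u,y)$ is regarded as a word of length $n$ over $\Gamma\times\Z_N$. Each block has $N^{n-s}$ rooks. Let $\Dc$ be the union of the blocks.

We call a rook $((u,y),L)\in\Dc_\rho$ \emph{exposed} if there are a starting rook $\rho'=(u',L')\ne\rho$, an $s$-subset $I\subseteq[n]$, and a word $y'\in\Z_N^n$ such that
\begin{equation}\label{eq:exposed}
I\not\subseteq L',\qquad\Delta(y,y')\subseteq I,\qquad\sigma_{L'}(y')=a_{\rho'}.
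\end{equation}
Let $\Pc$ be obtained from $\Dc$ by deleting all exposed rooks.

\begin{theorem}\label{th:RC}
Construction \emph{RC} has the following properties.

\emph{\textbf{(i)}} The set $\Dc$ is an $(n,\ell,s)$ rook design over $\Gamma\times\Z_N$.

\emph{\textbf{(ii)}} Distinct rooks $(x,L),(x',L')\in\Pc$ have distinct positions. If $\#\Delta(x,x')\le s$, then $L=L'$ and $\Delta(x,x')\cap L=\emptyset$. In particular, $\Pc$ is an $s$-packing.

\emph{\textbf{(iii)}} For a suitable choice of the syndromes $a_\rho$, at most $\binom nsM_0^2N^{n-s-1}$ rooks are exposed. For this choice,
\begin{equation}\label{eq:RC}
\#\Pc\ge\lambda(mN)^{n-s}\left(1-\binom ns\frac{M_0}{N}\right).
\end{equation}
\end{theorem}

\begin{proof}
\textbf{(i)} An $I$-face with $\#I=s$ is the product of an $I$-face of $\Gamma^n$ and an $I$-face of $\Z_N^n$. The first factor has a unique owner $\rho=(u,L)\in\Dc_0$. The columns $\boldsymbol{h}_i$, $i\in I$, form a basis, and $I\subseteq L$. Hence the second factor contains exactly one word $y$ with $\sigma_L(y)=a_\rho$.

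\textbf{(ii)} Let $x=(u,y)$, $x'=(u',y')$, and $\Delta=\Delta(x,x')$. Suppose that $\#\Delta\le s$, where $\Delta$ is allowed to be empty. Let $\rho=(u,L)$ and $\rho'=(u',L')$ be the corresponding starting rooks. There are two cases.

\begin{description}
\item[(1)] $\rho\ne\rho'$.

Choose an $s$-subset $I\supseteq\Delta$. We have $\Delta(y,y')\subseteq I$ and $\sigma_{L'}(y')=a_{\rho'}$. Since $(x,L)$ is not exposed, $I\subseteq L'$. By symmetry, $I\subseteq L$. Also $\Delta(u,u')\subseteq I$. So $\rho$ and $\rho'$ own the same $I$-face of $\Gamma^n$, contrary to Definition~\ref{def:design}. This case is impossible.

\item[(2)] $\rho=\rho'$.

Then $L=L'$, $u=u'$, and $y\ne y'$, so $\Delta\ne\emptyset$. By \eqref{eq:block},
\begin{equation*}
\sum_{i\in\Delta\cap L}(y_i-y_i')\boldsymbol{h}_i=0.
\end{equation*}
This sum has at most $s$ terms, all with nonzero coefficients, and any $s$ columns form a basis. Hence $\Delta\cap L=\emptyset$.
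\end{description}
If \eqref{eq:pack} failed for the two rooks, we would have $\#\Delta\le s$ and $\Delta\subseteq L\cup L'$. We have just shown that this is impossible.

\textbf{(iii)} Choose the syndromes independently and uniformly at random. Fix $\rho$, condition on $a_\rho$, and fix a rook $((u,y),L)\in\Dc_\rho$. Let $\rho'=(u',L')\ne\rho$, and let $I\not\subseteq L'$ be an $s$-subset. On the $I$-face through $y$, the value of $\sigma_{L'}$ depends only on the coordinates in $I\cap L'$, of which there are at most $s-1$. So $\sigma_{L'}$ takes at most $N^{s-1}$ values on this face. The probability that $a_{\rho'}$ is one of them is at most $1/N$.

There are at most $\binom nsM_0$ pairs $(\rho',I)$. Thus the expected number of exposed rooks is at most
\begin{equation*}
M_0N^{n-s}\cdot\binom ns\frac{M_0}{N}.
\end{equation*}
Some choice of the syndromes does not exceed the expectation. As $\#\Dc=M_0N^{n-s}=\lambda(mN)^{n-s}$, we obtain \eqref{eq:RC}.
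\end{proof}

\section{New results on packings}\label{sec5}
\begin{lemma}\label{lem:conflict}
Let $(x,L)$, $(x',L')$ be distinct rooks of an $s$-packing, and let $\Delta=\Delta(x,x')$. Then the three conditions
\begin{equation*}
\#\Delta\le s,\qquad\Delta\subseteq L',\qquad\#(\Delta\setminus L)\le1
\end{equation*}
cannot hold together.
\end{lemma}

\begin{proof}
Suppose that they do. Choose $\Delta_1\subseteq\Delta\cap L$ of size $\min\{\lfloor s/2\rfloor,\#(\Delta\cap L)\}$, and put $\Delta_2=\Delta\setminus\Delta_1$. If $\#\Delta_1=\lfloor s/2\rfloor$, then $\#\Delta_2\le\lceil s/2\rceil$. Otherwise $\Delta_2=\Delta\setminus L$, and $\#\Delta_2\le1\le\lceil s/2\rceil$.

Let $z$ agree with $x'$ on $\Delta_1$ and with $x$ elsewhere. Then $\Delta(x,z)=\Delta_1\subseteq L$ and $\Delta(x',z)=\Delta_2\subseteq L'$. So $z$ belongs to both balls in \eqref{eq:pack}, a contradiction.
\end{proof}

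The leading term of the next bound comes from the Singleton-type count that gives \eqref{eq:known}. The correction counts faces that a packing must leave without an owner.

\begin{theorem}\label{th:upper}
For $1\le s\le\ell\le n$, and $\lambda,\theta$ as in \eqref{eq:lambda}, \eqref{eq:theta}, we have
\begin{equation*}
P_q(n,\ell,s)\le\frac{\lambda q^{n-s}}{1+\theta/q}.
\end{equation*}
\end{theorem}

\begin{proof}
Consider an $s$-packing of $M$ rooks. We say that $(x,L)$ \emph{touches} the $I$-face through $x$ if $\#I=s$ and $\#(I\setminus L)=1$. Every rook owns $\binom\ell s$ $s$-faces and touches $\binom\ell{s-1}(n-\ell)$ of them. By Lemma~\ref{lem:conflict}, an $s$-face has at most one owner, and an owned $s$-face is not touched by any rook.

Next, an $I$-face is touched by at most $sq$ rooks. Indeed, to a rook $(x,L)$ touching it assign the pair $(j,x_j)$, where $I\setminus L=\{j\}$. Two rooks $(x,L)$, $(x',L')$ with the same pair would satisfy $\Delta(x,x')\subseteq I\setminus\{j\}\subseteq L\cap L'$. This is excluded by Lemma~\ref{lem:conflict}.

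Counting owned faces and touched faces, we get
\begin{equation*}
M\binom\ell s+\frac{M}{sq}\binom\ell{s-1}(n-\ell)\le\binom nsq^{n-s}.
\end{equation*}
It remains to use $s\binom\ell s=(\ell-s+1)\binom\ell{s-1}$.
\end{proof}

\begin{theorem}\label{th:lower}
For $1\le s\le\ell\le n$ with $s<n$, there is a constant $C=C(n,\ell,s)$ such that
\begin{equation*}
P_q(n,\ell,s)\ge\lambda q^{n-s}-Cq^{n-s-1}\qquad\text{for all }q\ge2.
\end{equation*}
\end{theorem}

\begin{proof}
We apply Construction RC to the starting design of Theorem~\ref{th:seed}. Its parameters $m$ and $M_0$ depend only on $n,\ell,s$. For large $q$, let $N$ be the largest integer such that $N\equiv1\pmod{n!}$ and $mN\le q$. Then $N>1$, $N$ is coprime to $n!$, and $mN>q-m\cdot n!$.

Regard $\Gamma\times\Z_N$ as a subset of $\Sigma$. The property in Theorem~\ref{th:RC}(ii) involves only the positions and directions of the rooks. So $\Pc$ is still an $s$-packing in $\Sigma^n$. By \eqref{eq:RC},
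\begin{equation*}
\#\Pc\ge\lambda q^{n-s}\bigl(1-O(q^{-1})\bigr).
\end{equation*}
The finitely many remaining values of $q$ are accommodated by increasing $C$.
\end{proof}

\begin{remark}
One may prefer not to count the position of a rook among the words that it attacks. This can only weaken the packing conditions, so the lower bound remains valid.
\end{remark}

\begin{remark}\label{rem:div}
The coefficient $\theta$ in Theorem~\ref{th:upper} is best possible if $s=1$ and $\ell$ divides $n$. Let $g=n/\ell$ and $\Sigma=\Z_q$, and split $[n]$ into $\ell$-subsets $L_1,\ldots,L_g$. Take the rook $(x,L_j)$ whenever the sum of the symbols of $x$ is zero on $L_j$ and nonzero on each of the other parts. A move of this rook makes all $g$ sums nonzero, so we have a $1$-packing. Its size is $gq^{n-1}(1-1/q)^{g-1}$. Since $\lambda=g$ and $\theta=g-1$, we obtain
\begin{equation*}
P_q(n,\ell,1)=gq^{n-1}-g(g-1)q^{n-2}+O(q^{n-3}).
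\end{equation*}
\end{remark}

Table~\ref{tab} illustrates Theorem~\ref{th:mainP} for some small parameters.

\begin{table}[htbp]
\caption{The limit $\lambda$ of $P_q(n,\ell,s)/q^{n-s}$, and the lower bound $\lambda\theta$ on the limit inferior of $(\lambda q^{n-s}-P_q(n,\ell,s))/q^{n-s-1}$}
\label{tab}
\centering
\medskip
\begin{tabular}{c|c|c|c|c||c|c|c|c|c}\hline
$s$&$n$&$\ell$&$\lambda$&$\lambda\theta$&$s$&$n$&$\ell$&$\lambda$&$\lambda\theta$\\\hline
1&3&2&$3/2$&$3/4$&2&4&3&$2$&$1$\\
1&4&3&$4/3$&$4/9$&2&5&3&$10/3$&$10/3$\\
1&5&3&$5/3$&$10/9$&2&5&4&$5/3$&$5/9$\\
1&6&4&$3/2$&$3/4$&3&5&4&$5/2$&$5/4$\\\hline
\end{tabular}
\end{table}

\section{New results on coverings}\label{sec6}
The following proof uses Rodemich's method of counting overlaps in two-dimensional faces \cite{Rodemich}. An analogue of his result for $\ell$-rooks was first obtained in \cite{SS}.

\begin{theorem}\label{th:covlow}
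Let $n\ge2$, $1\le\ell\le n$, and $\gamma\triangleq(\ell-1)^2/(n^2(n-1))$. For every $q\ge2$,
\begin{equation*}
K_q(n,\ell)\ge(1+\gamma)\,q^{n-1}/\ell.
\end{equation*}
\end{theorem}

\begin{proof}
Consider a covering by $\kappa q^{n-1}$ rooks. Let $T_i$ be the union of the owned lines in direction $i$, and let $\mu$ be the uniform probability measure on $\Sigma^n$. Every word belongs to $k$ of the sets $T_i$ for some $1\le k\le n$, and
\begin{equation*}
k-\frac2n\binom k2=1+(k-1)\Bigl(1-\frac kn\Bigr)\ge1.
\end{equation*}
Averaging over the words gives
\begin{equation}\label{eq:bonf}
\sum_i\mu(T_i)\ge1+\frac2n\sum_{i<j}\mu(T_i\cap T_j).
\end{equation}

Assign every owned line to one of its owners. Let the rook $\rho$ receive $\ell-w_\rho$ lines, and put $\omega=q^{1-n}\sum_\rho w_\rho\ge0$. Then
\begin{equation}\label{eq:waste}
\sum_i\mu(T_i)=\ell\kappa-\omega.
\end{equation}
In particular, $\ell\kappa\ge1$ by \eqref{eq:bonf}.

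Let $\kappa_{ij}q^{n-1}$ be the number of rooks that receive their lines in both directions $i$ and $j$. Since $\binom{\ell-w}2\ge\binom\ell2-(\ell-1)w$ for $0\le w\le\ell$, we have
\begin{equation}\label{eq:kij}
\sum_{i<j}\kappa_{ij}\ge\binom\ell2\kappa-(\ell-1)\omega\ge\frac{\ell-1}2(1-2\omega).
\end{equation}
Suppose that an $\{i,j\}$-face contains $b$ of these rooks. They receive $b$ distinct lines in each of the two directions, so the face contains at least $b^2$ words of $T_i\cap T_j$. There are $q^{n-2}$ such faces, and the Cauchy--Schwarz inequality yields $\mu(T_i\cap T_j)\ge\kappa_{ij}^2$.

Put $\eta=\max\{1-2\omega,0\}$. From \eqref{eq:bonf}--\eqref{eq:kij} and a second application of the Cauchy--Schwarz inequality,
\begin{equation*}
\ell\kappa\ge1+\omega+\frac2n\cdot\frac{(\ell-1)^2\eta^2}{4\binom n2}=1+\omega+\gamma\eta^2.
\end{equation*}
Finally, $\eta^2\ge1-4\omega$ and $\gamma\le(n-1)/n^2\le1/4$. Hence $\omega+\gamma\eta^2\ge\gamma$.
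\end{proof}

\begin{theorem}\label{th:covup}
Let $Q$ be a prime power with $1\le\ell\le Q+1\le n$. Then
\begin{equation*}
K_q(n,\ell)\le\frac{Q+1}{\ell Q}\,q^{n-1}+O(q^{n-2}).
\end{equation*}
\end{theorem}

\begin{proof}
Appending a coordinate that takes all $q$ values turns a covering of length $n$ into one of length $n+1$. So we may assume that $n=Q+1$.

Let $\Hc\subseteq\F_Q^n$ be the perfect Hamming code, which has $Q^{n-2}$ words. Take the starting design of Theorem~\ref{th:seed} with $s=1$. For large $q$, let $N$ be the largest integer with $N\equiv1\pmod{n!}$ and $q'\triangleq QmN\le q$. Then $q-q'=O(1)$. Let $\Pc$ be given by Construction RC with the syndromes of Theorem~\ref{th:RC}(iii). By Theorem~\ref{th:RC}, all but $O(q^{n-2})$ lines of $(\Gamma\times\Z_N)^n$ are owned by rooks of $\Pc$.

Regard $\Sigma'=\F_Q\times\Gamma\times\Z_N$ as a subset of $\Sigma$, and take the rooks
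\begin{equation*}
((c,x),L),\qquad c\in\Hc,\quad(x,L)\in\Pc.
\end{equation*}
Their positions are distinct, and their number is at most
\begin{equation*}
Q^{n-2}\cdot\frac n\ell\,(mN)^{n-1}=\frac{Q+1}{\ell Q}\,(q')^{n-1}.
\end{equation*}
We show that the words which they do not attack lie on $O(q^{n-2})$ lines.

\begin{description}
\item[(1)] The word is $(v,w)$, with $v\in\F_Q^n$ and $w\in(\Gamma\times\Z_N)^n$.

Choose $c\in\Hc$ and $i\in[n]$ with $\Delta(v,c)\subseteq\{i\}$. If the line through $w$ in direction $i$ is owned by $(x,L)\in\Pc$, then $((c,x),L)$ attacks $(v,w)$. Otherwise, $(v,w)$ lies on a line in direction $i$ that is determined by $c$ and by a line not owned in $\Pc$. There are $O(q^{n-2})$ such lines.

\item[(2)] The word has a symbol of $\Sigma\setminus\Sigma'$ in some coordinate $j$.

For each $j$, these words are covered by $(q-q')q^{n-2}$ lines in any fixed direction other than $j$.
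\end{description}

Go through all these lines in turn. If a line still contains an unattacked word, place there a rook having the direction of the line among its $\ell$ directions. This position is free, because every rook attacks its own position. We obtain a covering after adding $O(q^{n-2})$ rooks.
\end{proof}

\section{Conclusions and open problems}\label{sec7}
We have shown that the Singleton-type bound for packings by $\ell$-rooks is asymptotically attained for all $n$, $\ell$, and $s$, as the alphabet size runs through all integers. For $s=1,2$ this settles the conjectures of \cite{SS}. For $\ell<n$ the relative deficiency has exact order $1/q$. The same construction gives coverings whose relative excess over the sphere-covering bound is asymptotically at most $2/n$ when $n\ge3$ and $\ell\le n/2$.

\medskip\noindent\textbf{Open problems.}
$\bullet$ To find the coefficient of $q^{n-s-1}$ in $P_q(n,\ell,s)$. For $\ell<n$ we have determined it only in the case of Remark~\ref{rem:div}.

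$\bullet$ To determine all alphabet sizes for which an $(n,\ell,s)$ rook design exists. Smaller starting designs would reduce the constant $C$ in \eqref{eq:mainP}.

$\bullet$ To find the order in $n$ of the relative excess in \eqref{eq:mainK} for fixed $\ell\ge2$. Our bounds place it between $n^{-3}$ and $n^{-1}$.

\end{document}
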